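# Optimal heat-kernel estimates for diffusions with distributional drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the transition kernel $\Gamma$ of $\mathrm dX_t=b(t,X_t)\,\mathrm dt+\mathrm dB_t$ with the Gaussian kernel $p$. For $b$ in a ball of $L^\infty_tB^{-\alpha}_{\infty,q}$ we determine the largest and the smallest possible value of $\log(\Gamma/p)$, up to constant factors, for all times and positions. This works if $\alpha<\frac12$, or if $\alpha=\frac12$ and $q\le2$; beyond that, the norm of $b$ gives no Gaussian estimate. For every $\alpha<1$ we show that quantitative Gaussian estimates are equivalent to a bound on the mean displacement of $X$, which in turn follows from bounds on finitely many iterated integrals of $b$. We deduce heat-kernel estimates for Gaussian random drifts in the whole subcritical range.

*Keywords and phrases.* heat-kernel estimate, singular diffusion, parametrix method.

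*MSC 2020.* Primary 60H10. Secondary 35A08, 35K08.

## 1 Introduction and main results

Let $B$ be a Brownian motion in $\mathbb R^d$ and let $b$ be a time-dependent distribution of regularity $-\alpha$. We study the transition kernel $\Gamma_{s,t}(x,y)$ of
$$\mathrm dX_t=b(t,X_t)\,\mathrm dt+\mathrm dB_t .$$
Write $\Gamma_t=\Gamma_{0,t}$, $p(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $P_tf=p(t,\cdot)*f$. For $\alpha\in(0,\frac12)$ and $b\in C([0,\infty),B^{-\alpha}_{\infty,1})$, Perkowski and van Zuijlen [PvZ] proved that for every $c>1$ and some $\kappa<1$,
$$C^{-1}e^{-C\theta^2t}p(\kappa t,x-y)\le\Gamma_t(x,y)\le Ce^{C\theta^2t}p(ct,x-y),\tag{1.1}$$
together with a gradient bound. Here
$$\theta=\sup_s\|\Delta_{-1}b_s\|_\infty+\sup_s\|\Delta_{\ge0}b_s\|_{B^{-\alpha}_{\infty,1}}^{1/(1-\alpha)}.$$
This raises two questions. What is the true size of
$$Q_{s,t}(x,y)=\frac{\Gamma_{s,t}(x,y)}{p(t-s,x-y)}\,?$$
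And what happens for $\alpha\in[\frac12,1)$, where the equation is still subcritical under scaling?

Let $\mathcal B_\theta$ be the set of measurable $b$ such that $\theta^{-1}b(\theta^{-2}t,\theta^{-1}\cdot)$ has $B^{-\alpha}_{\infty,q}$-norm at most $1$ for all $t$. The drift in (1.1) lies in $\mathcal B_{C\theta}$, because $L^\infty$ and $\dot B^{-\alpha}_{\infty,q}$ embed into $B^{-\alpha}_{\infty,q}$ and their norms are homogeneous under scaling. We call $b$ *regular* if it is measurable, smooth in space, and bounded together with each space derivative. With $\gamma=\frac{1-\alpha}2$ and $u=\ell t^{-\alpha/2}$, set
$$\begin{aligned}\mathcal E_+(t,\ell)&=\log(1+t^\gamma)+\min\big\{\ell^2/t,\ u+u^{\frac2{2-\alpha}}\big\},\\ \mathcal E_-(t,\ell)&=t^\gamma+t+\ell+\min\big\{u,\ u^{\frac2{2+\alpha}}\big\}.\end{aligned}$$

**Theorem 1.1.** *Let $\alpha\in(0,\frac12)$ and $q\in[1,\infty]$, or let $\alpha=\frac12$ and $q\in[1,2]$. There is a $C>1$ such that (a) and (b) hold for all $\theta,t>0$ and $x,y\in\mathbb R^d$, with $\mathcal E_\pm=\mathcal E_\pm(\theta^2t,\theta|x-y|)$.*

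*(a) For $b\in\mathcal B_\theta$, the diffusions with drifts $P_{1/n}b$ converge in law. The limit has a transition kernel, which satisfies*
$$e^{-C\mathcal E_-}\le Q_t(x,y)\le e^{C\mathcal E_+},\qquad\sqrt t\,|\nabla_xQ_t(x,y)|\le e^{C\mathcal E_+}-1 .$$

*(b) There is a regular $b\in\mathcal B_\theta$ with $Q_t(x,y)\ge e^{\mathcal E_+/C}$, and another one with $Q_t(x,y)\le e^{-\mathcal E_-/C}$.*

*(c) If instead $\alpha=\frac12$ and $q>2$, or if $\alpha>\frac12$, then there are regular drifts $b^n\to0$ in $L^\infty_tB^{-\alpha}_{\infty,q}$ whose diffusions satisfy $|X^n_1-X^n_0|\to\infty$ in probability. Hence neither inequality in (1.1) holds uniformly on a ball of this space.*

Young's inequality gives $\mathcal E_\pm(t,\ell)\le\delta\ell^2/t+C_\delta(1+t)$ for each $\delta>0$. So (a) contains (1.1), with any $\kappa<1$, and the accompanying gradient bound. It also shows that $\log Q_t(x,y)$ lies between $-C|x-y|$ and $C|x-y|^{2/(2-\alpha)}$ at large distances, and that $Q_t(x,x)=1+O(t^\gamma)$ at small times.

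By (c), larger $\alpha$ requires more information than the norm. The right quantity is the *mean displacement*
$$m_{s,t}(x)=\mathbb E_{s,x}[X_t]-x .$$
Set $\mathcal F(t,\ell)=t^\gamma+t+\ell^{1+\alpha}t^{-\alpha}$. From now on $\tau=t-s$.

**Theorem 1.2.** *Let $\alpha\in(0,1)$. There is a $C>1$ such that the following holds for all regular $b$ and $\theta>0$, with $\mathcal F=\mathcal F(\theta^2\tau,\theta|x-y|)$. If*
$$\|m_{s,t}\|_\infty\le\theta^{1-\alpha}\tau^{1-\alpha/2}\quad\text{whenever }\tau\le\theta^{-2},\tag{1.2}$$
*then for all $s<t$ and $x,y\in\mathbb R^d$,*
$$|\log Q_{s,t}(x,y)|\le C\mathcal F,\qquad\sqrt\tau\,|\nabla_xQ_{s,t}(x,y)|\le e^{C\mathcal F}-1 .\tag{1.3}$$
*Conversely, if $|\log Q_{s,t}(x,y)|\le\mathcal F$ for all $s<t$ and $x,y$, then (1.2) holds with $C\theta$ in place of $\theta$.*

Again (1.3) implies (1.1). Condition (1.2) can be checked on finitely many of the explicit terms
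$$m^{(1)}_{s,t}=\int_s^tP_{r-s}b_r\,\mathrm dr,\qquad m^{(k+1)}_{s,t}=\int_s^tP_{r-s}\big(b_r\cdot\nabla m^{(k)}_{r,t}\big)\,\mathrm dr .$$

**Theorem 1.3.** *Let $\alpha\in(0,1)$ and $N=\lfloor\frac1{1-\alpha}\rfloor$. Let $b^n$ be regular drifts such that for $1\le k\le N$ and $\tau\le\theta^{-2}$,*
$$\|m^{(k)}_{s,t}[b^n]\|_\infty\le\theta^{k(1-\alpha)}\tau^{\frac12+k\gamma}.$$
*Suppose that these $N$ functions converge as $n\to\infty$, uniformly in $x$ and $\tau\le\theta^{-2}$ for $t$ in bounded sets. Then the diffusions converge in law, and $\Gamma^n_{s,t}$ and $\nabla_x\Gamma^n_{s,t}$ converge uniformly for fixed $s<t$. The limit depends only on the limits of $m^{(1)},\dots,m^{(N)}$, and it satisfies (1.3) with $C=C(d,\alpha)$.*

**Corollary 1.4.** *Let $d\ge2$ and $0<\alpha_0<\alpha<1$. Let $b$ be a time-independent, $\mathbb Z^d$-periodic, stationary, centred Gaussian field whose covariance is an even matrix function $\Sigma$ with $|\Sigma(x)|\lesssim\operatorname{dist}(x,\mathbb Z^d)^{-2\alpha_0}$. Then a subsequence of $P_{1/n}b$ almost surely satisfies the assumptions of Theorem 1.3, with a random $\theta$ that has all moments.*

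**Remark 1.5.** For $\alpha\ge\frac12$ we define the diffusion as the limit above and do not discuss an intrinsic weak formulation. We do not claim that the gradient bounds, or the power $1+\alpha$ in $\mathcal F$, are optimal.

### 1.1 Literature

Distributional drifts were introduced in dimension one in [BC, FRW] and treated in higher dimensions, for $\alpha<\frac12$, in [FIR]. Delarue and Diel [DD] and Cannizzaro and Chouk [CC] reached $\alpha<\frac23$ by enhancing the drift. Theorem 1.3 covers such drifts (Remark 3.4). That the unenhanced equation is ill-posed in the rough regime is known; see Kremp and Perkowski [KP].

Zhang and Zhao [ZZ] obtained Gaussian estimates through Zvonkin's transformation, for drifts in Bessel potential spaces of finite integrability and regularity at least $-\frac12$. After [PvZ], Fitoussi [Fi] treated stable noise. Menozzi and Pagliarani [MP] treated $b\in L^\infty_tB^{-\alpha}_{\infty,\infty}$, $\alpha<\frac12$, with multiplicative or kinetic noise. Perkowski and Villanueva Mariz [PV] proved Gaussian estimates for enhanced drifts on the circle with $\alpha<\frac23$. Chen, Hao and Zhang [CHZ] did so for divergence-free drifts of almost critical regularity. The Brownian estimates in these works all lose a constant factor in the variance. We do not cover other noises or the critical case.

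For bounded drifts, sharp estimates are due to Qian and Zheng [QZ] and to Qian, Russo and Zheng [QRZ]. Theorem 1.1 is an analogue of these for distributions. For drifts given by Kato-class measures, Varadhan's asymptotics are proved in [CFZ].

Our parametrix is the Gaussian centred at the unknown mean $x+m_{s,t}(x)$. It combines Zvonkin's idea [Zv] with the practice of centring a parametrix along a flow, as in [MPZ]. Proposition 3.2 is modelled on Lyons' extension theorem [Ly]. The exponential tilting goes back to Davies [Da], and the chaining argument is classical [St]. Estimating iterated integrals inductively by a spectral gap inequality is an idea of [LOTT]; see also [HS].

### 1.2 Notation and conventions

For the blocks $\Delta_j$, the spaces $\mathcal C^\beta=B^\beta_{\infty,\infty}$, the paraproducts $\prec,\succ$ and the resonant product $\odot$ we refer to [BCD]. We use the standard bounds
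$$\|\nabla^iP_\sigma f\|_\infty\lesssim(1+\sigma^{-\frac{i+\beta}2})\|f\|_{\mathcal C^{-\beta}}\quad(\beta>0),\qquad\|P_\sigma\Delta_jf\|_\infty\lesssim e^{-c4^j\sigma}\|\Delta_jf\|_\infty\quad(\sigma\le1).$$
Constants do not depend on $b$ unless a subscript says so. Kernels are identified with integral operators, and their gradients act on the first variable. We write
$$\bar p_\tau=p(2\tau,x-y),\qquad[G]_{s,t}=|G_{s,t}(x,y)|+\sqrt\tau\,|\nabla G_{s,t}(x,y)|.$$
The process $\theta X_{t/\theta^2}$ has drift $\theta^{-1}b(\theta^{-2}t,\theta^{-1}x)$, so **we take $\theta=1$ in all proofs**. Also $\ell=|x-y|$.

## 2 A parametrix centred at the mean

We allow $b$ to take values in $\mathcal A^d$, where $\mathcal A$ is a finite-dimensional commutative Banach algebra with $|1|=1$. The main case is $\mathcal A=\mathbb R$. Other choices will give expansions and stability estimates without further work. No constant depends on $\mathcal A$.

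Let $b$ be regular, let $\xi\in\mathbb R^d$, and put $\mathcal L^\xi_s=\frac12\Delta+b_s\cdot(\nabla+\xi)$. The fundamental solution of $\partial_s+\mathcal L^\xi_s$ is $K^\xi=\sum_{k\ge0}K^{\xi,(k)}$, where $K^{\xi,(0)}=p$ and
$$K^{\xi,(k+1)}_{s,t}(\cdot,y)=\int_s^tP_{r-s}\big(b_r\cdot(\nabla+\xi)K^{\xi,(k)}_{r,t}(\cdot,y)\big)\,\mathrm dr .$$
We write $\Gamma=K^0$ and $\Gamma^{(k)}=K^{0,(k)}$.

The following facts are classical (cf. [Fr, Chapter 1]). Estimating the series term by term gives $[K^\xi-p]\le C_{b,\xi}\sqrt\tau\,\bar p_\tau$ for $\tau\le1$. The Chapman–Kolmogorov equations hold. So does Duhamel's formula
$$g_s=K^\xi_{s,t}g_t-\int_s^tK^\xi_{s,r}(\partial_r+\mathcal L_r^\xi)g_r\,\mathrm dr\tag{2.1}$$
for $g$ that is regular and Lipschitz in time.

For general $\mathcal A$ we define $m_{s,t}=\int_s^t\Gamma_{s,r}b_r\,\mathrm dr=\sum_km^{(k)}_{s,t}$. This function is smooth in space, and for $s<r<t$,
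$$(\partial_s+\mathcal L^0_s)m_{s,t}=-b_s,\qquad m_{s,t}=m_{s,r}+\Gamma_{s,r}m_{r,t}.\tag{2.2}$$
For $\tau\le1$ we have $\|\nabla m_{s,t}\|_\infty\le C_b\sqrt\tau$ and $\|m^{(k)}_{s,t}\|_\infty\le C_{b,k}\tau^{(k+1)/2}$. If $\mathcal A=\mathbb R$, then (2.2) shows that $\|m_{s,t}\|_\infty$ is subadditive over adjacent intervals.

**Proposition 2.1.** *There is an $\varepsilon\in(0,1]$, depending only on $d$ and $\alpha$, with the following property. Suppose that*
$$\|m_{s,t}\|_\infty\le\eta\sqrt\tau\,(\tau/T)^\gamma\ \text{ for }\tau\le T,\qquad w:=\eta(1+|\xi|\sqrt T)\le\varepsilon .$$
*Then for $\tau\le T$,*
$$\|\nabla m_{s,t}\|_\infty\lesssim\eta(\tau/T)^\gamma,\qquad[K^\xi-p]_{s,t}\lesssim w(\tau/T)^\gamma\,\bar p_\tau .\tag{2.3}$$

*Proof.* By scaling we may take $T=1$. Fix $A_0$ with $[p]\le A_0\bar p_\tau$. We say that $H(h,A)$ holds if $[\Gamma]\le A\bar p_\tau$ and $[K^\xi]\le A\bar p_\tau$ for all $\tau\le h$.

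The property $H(h,2A_0)$ holds for some $h>0$ depending on $b$ and $\xi$. By Chapman–Kolmogorov, $H(h,2A_0)$ implies $H(2h,8A_0^2)$. We will show that for $h\le1$, $H(h,8A_0^2)$ implies (2.3) for $\tau\le h$, both for $\xi$ and for $0$, with constants depending only on $d$ and $\alpha$. If $\varepsilon$ is small, this gives back $H(h,2A_0)$. Doubling $h$ finitely many times then proves the proposition.

*Step 1: the gradient of $m$.* Let $r_j=s+2^{-j}\tau$. By (2.2),
$$m_{s,t}=m_{s,r_J}+\sum_{j<J}\Gamma_{s,r_{j+1}}m_{r_{j+1},r_j}.$$
We differentiate and let $J\to\infty$. This gives
$$\|\nabla m_{s,t}\|_\infty\lesssim\sum_{j\ge0}(2^{-j}\tau)^{-\frac12}\,\eta\,(2^{-j}\tau)^{\frac12+\gamma}\lesssim\eta\tau^\gamma .$$

*Step 2: the parametrix.* Fix $t$ and $y$. For $\mu\in\mathcal A^d$ put
$$F(s,x,\mu)=e^{\xi\cdot\mu}\,p(\tau,x+\mu-y),\qquad Z_s(x)=F(s,x,m_{s,t}(x)),$$
where $p(\tau,z+\mu)=p(\tau,z)\exp\big(-(2z\cdot\mu+\mu\cdot\mu)/2\tau\big)$. The derivative of $F$ in $\mu$ is $DF=(\nabla_x+\xi)F$. If $|\mu|\le\sqrt\tau$, $|\xi||\mu|\le1$ and $i+j\le2$, then
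$$|\nabla_x^iD^jF|\lesssim(1+|\xi|)^j\tau^{-\frac{i+j}2}\,\bar p_\tau .$$
With Step 1 and the mean value theorem in $\mu$, we obtain $[Z-p]\lesssim w\tau^\gamma\bar p_\tau$.

We now compute $E_s=(\partial_s+\mathcal L^\xi_s)Z_s$ by the chain rule. We have $(\partial_s+\frac12\Delta_x)F=0$. The two terms containing the drift are
$$b\cdot(\nabla_x+\xi)F=b\cdot DF\qquad\text{and}\qquad(\partial_s+\mathcal L_s^0)m\cdot DF=-b\cdot DF,$$
and they cancel. What remains is
$$E=\sum_{i,k}\partial_im^k\,\partial_{x_i}D_kF+\frac12\sum_{i,k,l}\partial_im^k\,\partial_im^l\,D_kD_lF ,$$
where $m^k$ denotes the $k$-th component of $m_{s,t}$. By Step 1,
$$|E_s|\lesssim(w\tau^{\gamma-1}+w^2\tau^{2\gamma-1})\bar p_\tau\lesssim w\tau^{\gamma-1}\bar p_\tau .$$

*Step 3: the error.* Apply (2.1) to $Z$ on $[s,t']$ and let $t'\uparrow t$. Since $|Z_{t'}-K^\xi_{t',t}(\cdot,y)|\le C_{b,\xi}(t-t')^\gamma\bar p_{t-t'}$, we get
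$$K^\xi_{s,t}(\cdot,y)=Z_s+\int_s^tK^\xi_{s,r}E_r\,\mathrm dr .$$
By $H(h,8A_0^2)$ and the semigroup property of $\bar p$,
$$[K^\xi-Z]\lesssim w\,\bar p_\tau\int_s^t\Big(1+\sqrt{\tfrac\tau{r-s}}\Big)(t-r)^{\gamma-1}\,\mathrm dr\lesssim w\tau^\gamma\bar p_\tau .$$
Steps 2 and 3 apply equally with $0$ in place of $\xi$. ∎

## 3 Diffusions with distributional drift

Let $\|f\|_k=\sup_{\tau\le1}\tau^{-\frac12-k\gamma}\|f_{s,t}\|_\infty$. Collecting the terms of degree $k$ in (2.2) gives
$$m^{(k)}_{s,t}=m^{(k)}_{s,r}+P_{r-s}m^{(k)}_{r,t}+\sum_{i=1}^{k-1}\Gamma^{(i)}_{s,r}m^{(k-i)}_{r,t}.\tag{3.1}$$

**Lemma 3.1.** *Let $b$ be regular with values in $\mathcal A^d$. Let $k\ge1$, $\rho>0$ and $\eta\le\varepsilon/2$, and suppose that*
$$\sum_{j=1}^k\rho^j\tau^{-j\gamma}|m^{(j)}_{s,t}(x)|\le\eta\sqrt\tau\quad\text{for all }x\text{ and all }\tau\le1 .\tag{3.2}$$
*Then for $\tau\le1$ and $|\xi|\sqrt\tau\le1$, with constants independent of $k$ and $\rho$,*
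$$\sum_{j=1}^k\rho^j\tau^{-j\gamma}|\nabla m^{(j)}_{s,t}|\lesssim\eta,\qquad\sum_{j=1}^k\rho^j\tau^{-j\gamma}[K^{\xi,(j)}]_{s,t}\lesssim\eta\,\bar p_\tau .$$

*Proof.* Fix $T\le1$. Give $\mathcal A[\zeta]/(\zeta^{k+1})$ the norm $|\sum a_j\zeta^j|=\sum(\rho T^{-\gamma})^j|a_j|$. The drift $\zeta b$ has displacement $\sum_j\zeta^jm^{(j)}$ and kernel $\sum_j\zeta^jK^{\xi,(j)}$. By (3.2) it satisfies the assumption of Proposition 2.1 whenever $|\xi|\sqrt T\le1$. Now read (2.3) at $\tau=T$. ∎

**Proposition 3.2.** *Let $\Lambda\ge1$, and let $b$ be regular with values in $\mathcal A^d$ and $\|m^{(k)}\|_k\le\Lambda$ for $k\le N$. There is a $\tau_0=\tau_0(d,\alpha,\Lambda)>0$ such that for $\tau\le\tau_0$, $|\xi|\sqrt\tau\le1$ and $l\ge1$,*
$$\sum_{j\ge l}|m^{(j)}_{s,t}|\lesssim\tau^{\frac12+l\gamma},\qquad\sum_{j\ge l}[K^{\xi,(j)}]_{s,t}\lesssim\tau^{l\gamma}\,\bar p_\tau .\tag{3.3}$$
*The constants depend only on $d,\alpha,\Lambda,l$. If $\mathcal A=\mathbb R$, then $\|m_{s,t}\|_\infty\lesssim\tau^{\frac12+\gamma}$ for all $\tau\le1$.*

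*Proof.* Let $\eta\le\varepsilon/2$ be small and put $\rho=\eta/4\Lambda$. The terms with $j\le N$ contribute at most $\eta\sqrt\tau/2$ to (3.2). The quantity
$$S_k=\sup_{\tau\le1,\ x}\ \sum_{N<j\le k}\rho^j\tau^{-\frac12-j\gamma}|m^{(j)}_{s,t}(x)|$$
is finite because $b$ is regular, and $S_N=0$.

Suppose that $S_k\le\eta/2$. Then (3.2) holds and Lemma 3.1 applies. We use (3.1) at the midpoint of $[s,t]$ for each degree $j\in\{N+1,\dots,k+1\}$. The last sum in (3.1) involves only factors of degree at most $k$, so
$$S_{k+1}\le2\cdot2^{-\frac12-(N+1)\gamma}S_{k+1}+C\eta^2 ,$$
with $C$ independent of $k$. As $(N+1)\gamma>\frac12$, we get $S_{k+1}\le\eta/2$ provided $\eta=\eta(d,\alpha)$ is small.

Thus (3.2) and the conclusion of Lemma 3.1 hold for every $k$. This gives (3.3) with $\tau_0=\rho^{1/\gamma}$. The last claim follows by subadditivity. ∎

To compare two real drifts we use the algebra $\mathcal A_\delta=\mathbb R^2$, with the componentwise product and the submultiplicative norm
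$$|(a,a')|=\max(|a|,|a'|)+|a-a'|/\delta .$$

*Proof of Theorem 1.3.* By Proposition 3.2, all $b^n$ satisfy (1.2) with a constant in place of $\theta$. So they satisfy (1.3) uniformly, by Theorem 1.2, whose proof in Section 4 does not use the present one.

For the convergence we may set the drifts to zero after a fixed time. Choose $\alpha'\in(\alpha,1)$ with the same $N$, and let $\|\cdot\|'_k$ be the corresponding norms. The assumed bounds and the uniform convergence imply that $m^{(k)}[b^n]$ is Cauchy for $\|\cdot\|'_k$. Suppose that
$$\|m^{(k)}[b^n]-m^{(k)}[b^{n'}]\|'_k\le\delta\quad\text{for }k\le N .$$
Then Proposition 3.2, with $\alpha'$ and $\Lambda=3$, applies to the $\mathcal A_\delta^d$-valued drift $(b^n,b^{n'})$. It gives $[\Gamma^n-\Gamma^{n'}]\lesssim\delta\,\bar p_\tau$ for $\tau\le\tau_0$. Chapman–Kolmogorov extends this to bounded time intervals.

So the kernels, their gradients and the finite-dimensional distributions converge, and (1.3) passes to the limit. The laws are tight, since (1.3) gives $\mathbb E|X^n_t-X^n_s|^4\lesssim\tau^2$ for $\tau\le1$. Finally, interlacing two sequences shows that the limit depends only on the limits of the $m^{(k)}$. ∎

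**Lemma 3.3.** *Let $(\alpha,q)$ be as in Theorem 1.1(a). Every regular $b\in\mathcal B_1$ satisfies $\|m^{(k)}\|_k\lesssim1$ for $k\le N$. For every $b\in\mathcal B_1$, the drifts $P_{1/n}b$ are regular elements of $\mathcal B_1$ and satisfy the assumptions of Theorem 1.3 with a constant $\theta$.*

*Proof.* For any $\alpha\in(0,1)$ and $\tau\le1$, the heat-flow bounds give
$$\|m^{(1)}_{s,t}\|_\infty\lesssim\tau^{\frac12+\gamma}\|b\|_{L^\infty_t\mathcal C^{-\alpha}},\qquad\|\nabla m^{(1)}_{s,t}\|_\infty\lesssim\tau^\gamma\|b\|_{L^\infty_t\mathcal C^{-\alpha}}.$$
This proves the bound for $\alpha<\frac12$, where $N=1$.

For $\alpha=\frac12$ we have $N=2$. Write $m^{(2)}=\Pi(b,b)+R(b,b)$, where $\Pi(b,b')$ comes from the two paraproducts in $b_r\cdot\nabla m^{(1)}_{r,t}[b']$ and $R(b,b')$ from the resonant product. For any $\alpha\in(0,1)$, the estimate $\|f\prec g+f\succ g\|_{\mathcal C^{-\alpha}}\lesssim\|f\|_{\mathcal C^{-\alpha}}\|g\|_\infty$ gives
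$$\|\Pi(b,b')\|_2\lesssim\|b\|_{L^\infty_t\mathcal C^{-\alpha}}\|b'\|_{L^\infty_t\mathcal C^{-\alpha}}.\tag{3.4}$$
Put $\beta_j(r)=2^{-j/2}\|\Delta_jb_r\|_\infty$, and define $\beta'_j$ from $b'$ in the same way. By the inequalities of Bernstein, Young (in time) and Cauchy–Schwarz,
$$\begin{aligned}\|R_{s,t}(b,b')\|_\infty&\lesssim\sum_{|i-j|\le1}\int_s^t\!\!\int_r^t\beta_i(r)\beta'_j(r')\,4^je^{-c4^j(r'-r)}\,\mathrm dr'\,\mathrm dr\\&\lesssim\|b\|_{L^2([s,t],B^{-1/2}_{\infty,2})}\|b'\|_{L^2([s,t],B^{-1/2}_{\infty,2})}.\end{aligned}$$
On $\mathcal B_1$ this is $\lesssim\tau=\tau^{\frac12+2\gamma}$, as required.

The convergence follows from the same estimates. Indeed, $P_{1/n}b\to b$ in $L^\infty_t\mathcal C^{-\alpha'}$ for $\alpha'>\alpha$. If $\alpha=\frac12$, then also $P_{1/n}b\to b$ in $L^2_{\rm loc}B^{-1/2}_{\infty,2}$, by dominated convergence. ∎

It therefore suffices to prove the estimates in Theorem 1.1(a) for regular $b$. For the drifts of [PvZ], our limit is the martingale solution used there, because its kernel depends continuously on the drift [PvZ, Section 2].

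**Remark 3.4.** Let $\alpha\in(\frac12,\frac23)$, so that $N=2$. The enhanced drifts of [CC] are limits of smooth pairs $(b,\,b\odot\nabla m^{(1)}_{\cdot,T})$ in $C([0,T],\mathcal C^{-\alpha}\times\mathcal C^{1-2\alpha})$. We have $m^{(1)}_{r,t}=m^{(1)}_{r,T}-P_{t-r}m^{(1)}_{t,T}$, and
$$\|b_r\odot\nabla P_{t-r}m^{(1)}_{t,T}\|_\infty\lesssim\sum_j2^{j(2\alpha-1)}e^{-c4^j(t-r)}\lesssim(t-r)^{\frac12-\alpha}.$$
Hence $\|R_{s,t}(b,b)\|_\infty\lesssim\tau^{\frac32-\alpha}=\tau^{\frac12+2\gamma}$, with continuous dependence on the pair. Together with (3.4), this shows that Theorem 1.3 applies.

## 4 Heat-kernel upper bounds

**In Sections 4 and 5, $b$ is real and regular.** For $v\in\mathbb R^d$ let $b^v(r,z)=b(r,z+vr)$, and denote the associated objects by $m^v$, $\Gamma^v$ and $K^{v,\xi}$.

The function $e^{v\cdot x-|v|^2s/2}h(s,x-vs)$ is annihilated by $\partial_s+\frac12\Delta+b\cdot\nabla$ if and only if $h$ is annihilated by $\partial_s+\frac12\Delta+b^v\cdot(\nabla+v)$. Using this for $b$ and for the zero drift, we find
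$$Q_{s,t}(x,y)=\frac{K^{v,v}_{s,t}(x-vs,y-vt)}{p(\tau,x-y+v\tau)}.$$
We choose $v=(y-x)/\tau$ and $z=x-vs$. As $\nabla p(\tau,0)=0$,
$$Q_{s,t}(x,y)=\frac{K^{v,v}_{s,t}(z,z)}{p(\tau,0)},\qquad\nabla_xQ_{s,t}(x,y)=\frac{\nabla K^{v,v}_{s,t}(z,z)}{p(\tau,0)}.\tag{4.1}$$
So only estimates on the diagonal are needed, and there the loss in the variance of $\bar p$ does no harm.

**Lemma 4.1.** *Let $C_1\ge1$, $\lambda\ge0$ and $\sigma\in(0,1]$. Suppose that for $\tau\le1$,*
$$\|m_{s,t}\|_\infty\le\sqrt\tau\,\omega(\tau),\qquad\omega(\tau)(1+|\xi|\sqrt\tau)\le C_1(\tau^\gamma+\lambda\tau^\sigma),$$
*where $\omega(\tau)\tau^{-\gamma}$ is nondecreasing. Put $\mathcal G=\tau^\gamma+\tau+\lambda\tau^\sigma+\lambda^{1/\sigma}\tau$. Then for all $s<t$ and $z$, with $C=C(d,\alpha,\sigma,C_1)$,*
$$\Big|\log\frac{K^\xi_{s,t}(z,z)}{p(\tau,0)}\Big|\le C\mathcal G,\qquad\frac{\sqrt\tau\,|\nabla K^\xi_{s,t}(z,z)|}{p(\tau,0)}\le e^{C\mathcal G}-1 .$$

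*Proof.* Choose $\varepsilon_1\le\varepsilon$ so small that, for $w\le\varepsilon_1$, (2.3) implies $K^\xi\ge p/2$ on $\{|x-y|\le\sqrt\tau\}$. Let $T_*\le1$ solve $C_1(T_*^\gamma+\lambda T_*^\sigma)=\varepsilon_1$. Then $1/T_*\lesssim1+\lambda^{1/\sigma}$.

If $\tau\le T_*$, the claim follows from Proposition 2.1 with $T=\tau$ and $\eta=\omega(\tau)$.

Otherwise we divide $[s,t]$ into $n=\lceil\tau/T_*\rceil\lesssim\mathcal G$ intervals of length $h=\tau/n$. On each of them $[K^\xi]\le C\bar p_h$, so $[K^\xi]_{s,t}\le\sqrt n\,C^n\bar p_\tau$. On each of them we also have $K^\xi\ge0$, and $K^\xi(x,y)\ge ch^{-d/2}$ for $|x-y|\le\sqrt h$. Restricting the intermediate points in Chapman–Kolmogorov to the ball of radius $\sqrt h/2$ around $z$ gives $K^\xi_{s,t}(z,z)\ge\tilde c^{\,n}\tau^{-d/2}$. These bounds prove the claim. ∎

*Proof of the upper bound and the gradient bound in Theorem 1.1(a).* The set $\mathcal B_1$ is invariant under $b\mapsto b^v$. So by Lemma 3.3 and Proposition 3.2, Lemma 4.1 applies to $b^v$ with
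$$\omega(\tau)=C\tau^\gamma,\qquad\lambda=|\xi|,\qquad\sigma=1-\tfrac\alpha2 .\tag{4.2}$$
Take $s=0$ and $\xi=v=(y-x)/t$. Then $u=|v|t^{1-\alpha/2}$, and (4.1) gives both bounds with
$$\mathcal G=t^\gamma+t+u+u^{\frac2{2-\alpha}}$$
in place of $\mathcal E_+$. We have $\mathcal G\lesssim\mathcal E_+$ in each of the following cases:

- If $t\le1$ and $\ell^2\le t$, because then $u\le t^\gamma$.
- If $t\le1$ and $\ell^2\ge t$, because then $u+u^{2/(2-\alpha)}\le2\ell^2/t$.
- If $t\ge1$ and $|v|\ge1$, because then $\max(t,u)\le u^{2/(2-\alpha)}=t|v|^{2/(2-\alpha)}\le\ell^2/t$.

There remains the case $t\ge1$, $|v|\le1$, in which $\mathcal E_+=\log(1+t^\gamma)+\ell^2/t$. Write $\Gamma_t=\Gamma_{0,h}\Gamma_{h,t-h}\Gamma_{t-h,t}$ with $h=\min(\tau_0,\frac13)$. The middle factor is a Markov kernel, so (3.3) gives $\Gamma_t+|\nabla\Gamma_t|\lesssim1$. Hence
$$Q_t+\sqrt t\,|\nabla_xQ_t|\lesssim t^{\frac{d+1}2}e^{\ell^2/2t},$$
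which suffices because $\mathcal E_+\ge\log2$. ∎

*Proof of Theorem 1.2.* Assume (1.2). By Proposition 2.1 with $T=\varepsilon^{1/\gamma}$ and $\eta=\varepsilon$, we have $\|\nabla m_{s,t}\|_\infty\lesssim\tau^\gamma$ for $\tau\le T$. The function $\tilde m_r(z)=m_{r,t}(z+vr)$ solves
$$(\partial_r+\tfrac12\Delta+b^v\cdot\nabla)\tilde m=-b^v+v\cdot\nabla\tilde m .$$
By (2.1), for $\tau\le T$,
$$m^v_{s,t}=\tilde m_s+\int_s^t\Gamma^v_{s,r}(v\cdot\nabla\tilde m_r)\,\mathrm dr,\qquad\text{so}\qquad\|m^v_{s,t}\|_\infty\lesssim\tau^{\frac12+\gamma}(1+|v|\sqrt\tau).$$
Put $\nu=1+|v|$. We use this bound for $\tau\le T\nu^{-2}$, and subadditivity for larger $\tau$. The result is
$$\|m^v_{s,t}\|_\infty\lesssim\tau^{\frac12+\gamma}+\nu^\alpha\tau .$$
Thus Lemma 4.1 applies to $b^v$ with $\xi=v$ and $\omega(\tau)=C\tau^\gamma(1+(\nu\sqrt\tau)^\alpha)$. We may take $\lambda=\nu^{1+\alpha}$ and $\sigma=1$, since
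$$\omega(\tau)(1+|v|\sqrt\tau)\lesssim\tau^\gamma\big(1+(\nu\sqrt\tau)^{1+\alpha}\big)=\tau^\gamma+\nu^{1+\alpha}\tau .$$
For $v=(y-x)/\tau$ we have $\mathcal G\lesssim\mathcal F$, and (4.1) gives (1.3).

For the converse, write
$$m_{s,t}(x)=\int(y-x)\big(Q_{s,t}(x,y)-1\big)p(\tau,x-y)\,\mathrm dy .$$
For $\tau\le1$ we have $|Q-1|\le\mathcal Fe^{\mathcal F}$ and $\mathcal F\le\tau^\gamma\big(2+(\ell/\sqrt\tau)^{1+\alpha}\big)$. As $1+\alpha<2$, the integral is $O(\tau^{\frac12+\gamma})$. ∎

## 5 Heat-kernel lower bounds

*Proof of the lower bound in Theorem 1.1(a).* Let $v,z$ be as in (4.1), and put
$$f(\xi)=\log\big(K^{v,\xi}_{s,t}(z,z)/p(\tau,0)\big),$$
so that $\log Q_{s,t}(x,y)=f(v)$. By the Feynman–Kac formula, $f-f(0)$ is the logarithmic moment generating function of $\int_s^tb^v(r,X_r)\,\mathrm dr$ under the bridge of the diffusion with drift $b^v$. Hence $f$ is convex, and
$$f(v)\ge f(0)+M\big(f(v/M)-f(0)\big)\qquad\text{for all }M\ge1 .\tag{5.1}$$
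Fix a small constant $\tau_1\le\tau_0$.

*Step 1: $\tau\ge\tau_1$.* By Lemma 4.1 and (4.2), $|f(\xi)|\lesssim\tau$ for $|\xi|\le1$. Taking $M=\max(1,|v|)$ in (5.1) gives $f(v)\ge-C(\tau+\ell)$, as required.

*Step 2: $\tau\le\tau_1$.* By the definition of $K^{\xi,(1)}$ for the drift $b^v$, we have $K^{v,\xi,(1)}_{s,t}(z,z)/p(\tau,0)=k_0+\xi\cdot I$, where $k_0$ does not depend on $\xi$ and
$$I=\int_s^t(P_{\sigma(r)}b_r)\big(x+v(r-s)\big)\,\mathrm dr,\qquad\sigma(r)=\frac{(r-s)(t-r)}\tau .$$
The heat-flow bounds give $|I|\lesssim\tau^{1-\alpha/2}$. For $|\xi|\sqrt\tau\le1$, (3.3) with $l=1,2$ shows that
$$|k_0|\lesssim\tau^\gamma,\qquad f(\xi)=k_0+\xi\cdot I+O(\tau^{2\gamma}).$$
Take $M=\max(1,|v|\sqrt\tau)$ in (5.1). Since $\alpha\le\frac12$, we have $M\tau^{2\gamma}\le\tau^\gamma+\ell$. Therefore
$$\log Q_{s,t}(x,y)\ge v\cdot I-C(\tau^\gamma+\ell).\tag{5.2}$$
For $s=0$ we have $|v\cdot I|\lesssim u$, so this proves the lower bound when $u\le1$.

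*Step 3: $t\le\tau_1$ and $u\ge1$.* We average (5.2) over a spread-out midpoint. With $\bar z=(x+y)/2$, Chapman–Kolmogorov reads
$$Q_t(x,y)=\int Q_{0,t/2}(x,\bar z+\zeta)\,Q_{t/2,t}(\bar z+\zeta,y)\,p(t/4,\zeta)\,\mathrm d\zeta .$$
Let $L\ge\sqrt t$ and let $Y$ have density $p(L^2,\cdot)$. Its relative entropy with respect to $p(t/4,\cdot)$ is at most $2dL^2/t$. By Jensen's inequality,
$$\log Q_t(x,y)\ge\mathbb E\log Q_{0,t/2}(x,\bar z+Y)+\mathbb E\log Q_{t/2,t}(\bar z+Y,y)-2dL^2/t .$$
We apply (5.2) to the first term. The velocity is $v+2Y/t$, and
$$I=\int_0^{t/2}(P_{\sigma(r)}b_r)(x+vr+2rY/t)\,\mathrm dr .$$
Taking the expectation applies a further heat flow, of duration $(2rL/t)^2$. Hence
$$|v\cdot\mathbb EI|\lesssim|v|\int_0^{t/2}\big(1+(rL/t)^{-\alpha}\big)\,\mathrm dr\lesssim\ell+\ell L^{-\alpha}.$$
Moreover $\mathbb E|Y\cdot I|/t\lesssim Lt^{-\alpha/2}\le L^2/t$, and the expected distance is $\lesssim\ell+L\le\ell+L^2/t$. The second term is estimated in the same way. Altogether,
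$$\log Q_t(x,y)\ge-C\big(t^\gamma+\ell+\ell L^{-\alpha}+L^2/t\big).$$
The choice $L=\sqrt t\,u^{1/(2+\alpha)}$ makes the last two terms equal to $u^{2/(2+\alpha)}$. ∎

## 6 Optimality

*Proof of Theorem 1.1(b).* It suffices to find regular drifts whose $B^{-\alpha}_{\infty,1}$-norms are bounded by a constant and for which $\pm\log Q_t(x,y)\gtrsim\mathcal E_\pm(t,\ell)$. Indeed, such drifts lie in $\mathcal B_\lambda$ for a fixed $\lambda\ge1$, and $\mathcal E_\pm(\lambda^2t,\lambda\ell)\le\lambda^2\mathcal E_\pm(t,\ell)$. Scaling then gives the claim for every $\theta$.

Let $x=0$, $y=vt$ and $v=|v|e$ with $|e|=1$. Consider $b(s,z)=\nabla U(z-vs)$. By (4.1), conjugation with $e^U$ and the Feynman–Kac formula,
$$Q_t(x,y)=\mathbb E\,e^Y,\qquad Y=\int_0^tV(W_r)\,\mathrm dr,\qquad V=v\cdot\nabla U-\tfrac12\Delta U-\tfrac12|\nabla U|^2,$$
where $W$ is a Brownian bridge from $0$ to $0$ on $[0,t]$. Kolmogorov's formula for the maximum of the bridge gives, for all $L>0$,
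$$\mathbb P(\sup|e\cdot W|\le L)\ge e^{-C_2t/L^2},\qquad\mathbb P(\sup|e\cdot W|>L)\le2e^{-2L^2/t}.$$
In (i), (ii) and (v) we take $U(z)=aL^{1-\alpha}\psi(e\cdot z/L)$ with $|a|\le1$ and $\psi\in\{\sin,\ \sin+\cos\}$. Then $b$ has a single frequency, its norm is $O(1)$, and
$$V=a|v|L^{-\alpha}\psi'-\tfrac a2L^{-1-\alpha}\psi''-\tfrac{a^2}2L^{-2\alpha}(\psi')^2 .$$

(i) *Bounded $t$ and $u$.* In any such region, $\mathcal E_\pm\lesssim t^\gamma+u$. Take $L=\sqrt t$ and $\psi=\sin+\cos$. Then $|Y|\lesssim|a|(t^\gamma+u)$, and with $\kappa=\int_0^1e^{-r(1-r)/2}\,\mathrm dr$,
$$\log Q_t=\mathbb EY+O(\mathbb EY^2)=a\kappa\big(u+\tfrac12t^\gamma\big)+O\big(a^2(t^\gamma+u)\big).$$
A small fixed $a$ of either sign gives both claims.

(ii) *A moving well.* Let $A=2C_2+4$, and suppose that $|v|\ge A$ and $u\ge1$. Then $\mathcal E_+\lesssim u^{2/(2-\alpha)}$. Take $a=1$, $\psi=\sin$ and $L=(A/|v|)^{1/(2-\alpha)}\le1$. On $\{|e\cdot z|\le L\}$ we have $V\ge(A/2-1)L^{-2}$. Hence
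$$\log Q_t\ge(A/2-1-C_2)\,t/L^2=(u/A)^{\frac2{2-\alpha}}.$$

(iii) *A trap.* Suppose that $|v|\le A$. Take $U(z)=v\cdot z-\langle z\rangle$, where $\langle z\rangle=\sqrt{1+|z|^2}$; then $b$ is bounded by $A+1$. The process $X_s-vs$ is reversible with respect to a probability density $\pi\propto e^{-2\langle z\rangle}$. Its kernel $G$ satisfies
$$\frac{G_t(0,0)}{\pi(0)}=\int\frac{G_{t/2}(0,z)^2}{\pi(z)}\,\mathrm dz\ge1 .$$
So $\log Q_t\ge\frac d2\log t+\ell^2/2t-C$. This is $\gtrsim\mathcal E_+$ once $t$ exceeds a constant.

Outside the regions covered by (ii) and (iii), $t$ and $u=|v|t^{1-\alpha/2}$ are bounded, and (i) applies. This settles $\mathcal E_+$.

(iv) *A constant drift.* For $b=-e$ we have $\log Q_t=-\ell-t/2$. This settles $\mathcal E_-$ for $t\ge1$.

(v) *A barrier.* By (i) and (iv), it remains to treat $\mathcal E_-$ for $t\le1$ and large $u$. Put $L=\sqrt t\,u^{1/(2+\alpha)}$ and $M=L^2/t=\ell L^{-\alpha}$, so that $\mathcal E_-\lesssim\ell+M$. If $M\le\ell$, then (iv) suffices. Otherwise take $a=-1$ and $\psi=\sin$. Then
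$$V\le-|v|L^{-\alpha}\cos(e\cdot z/L)+\tfrac12L^{-1-\alpha},\qquad tL^{-1-\alpha}\le1 .$$
Splitting according to whether $\sup|e\cdot W|\le L$ gives $Q_t\le e^{1/2}(e^{-M/2}+2e^{-2M}e^M)$. This is at most $e^{-M/4}$ for large $u$. ∎

*Proof of Theorem 1.1(c).* As $B^{-1/2}_{\infty,\infty}\subset B^{-\alpha}_{\infty,1}$ for $\alpha>\frac12$, it suffices to treat $\alpha=\frac12$ and $q>2$. Let
$$b(t,x)=\frac{c_0}{\sqrt n}\,e_1\sum_{j=J+1}^{J+n}2^{j/2}\operatorname{Re}\chi_j(t,x),\qquad\chi_j(t,x)=e^{\mathrm i(2^jx_1-4^jt)}.$$
For a small constant $c_0$, this drift lies in the unit ball of $L^\infty_tB^{-1/2}_{\infty,2}$. Direct integration gives
$$e_1\cdot\partial_1m^{(1)}_{r,t}=\frac{c_0}{\sqrt n}\sum_j2^{-j/2}\operatorname{Re}\Big[\frac{\mathrm i}{\frac12+\mathrm i}\big(1-e^{-(\frac12+\mathrm i)4^j(t-r)}\big)\chi_j(r,\cdot)\Big].$$
Since $\operatorname{Re}\frac{\mathrm i}{1/2+\mathrm i}=\frac45$, the zero Fourier mode of the first component of $b_r\cdot\nabla m^{(1)}_{r,t}$ equals $\frac25c_0^2+O(e^{-4^J(t-r)})$. The other modes have frequency at least $2^J$ and amplitude bounded independently of $J$. So, for fixed $n$ and $J\to\infty$, uniformly in $s,t,x$,
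$$m^{(1)}_{s,t}\to0,\qquad e_1\cdot m^{(2)}_{s,t}-\tfrac25c_0^2\tau\to0 .$$
By Lemma 3.3 and (3.3), the remaining terms of $m$ sum to $O(\tau^{5/4})$, uniformly in $n$ and $J$. Hence there are constants $h,c>0$, independent of $n$, such that for $J=J(n)$ large,
$$e_1\cdot m_{s,s+h}(x)\ge c\qquad\text{for all }s,x .$$
By (3.3), the increments of $X$ over intervals of length $h$ have bounded conditional second moments. Doob's decomposition and Chebyshev's inequality give
$$\mathbb P\big(e_1\cdot(X_{lh}-X_0)\le cl/2\big)\lesssim1/l .$$
Let $\lambda=\sqrt{lh}\ge1$. The process $\lambda^{-1}X_{\lambda^2t}$ has drift $\lambda b(\lambda^2t,\lambda x)$, whose $B^{-1/2}_{\infty,q}$-norm is $\lesssim\lambda^{1/2}n^{1/q-1/2}$. By time $1$ it has moved at least $c\sqrt l/(2\sqrt h)$, with probability $1-O(1/l)$. Now let $l=l(n)\to\infty$ slowly enough that the norms tend to zero. ∎

## 7 Proof of Corollary 1.4

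Let $b^n=P_{1/n}b$. These drifts do not depend on time, so we index all objects by $\tau$. We show by induction on $k$ that $m^{(k)}[b^n]$ converges for $\|\cdot\|_k$ in $L^a(\Omega)$, for all $a<\infty$. This implies the corollary: along a sufficiently sparse subsequence the convergence is almost sure, and $\sup_n\|m^{(k)}[b^n]\|_k$ has all moments for $k\le N$.

Assume the claim in all degrees up to $k\ge0$, and put $\beta=\frac12+(k+1)\gamma$.

*Step 1: lower-order terms.* Let $\Lambda=1+\max_{j\le k}\|m^{(j)}\|_j$. Lemma 3.1, with $\rho$ of order $1/\Lambda$, gives for $j\le k$ and $\tau\le1$
$$|\Gamma^{(j)}_\tau|\lesssim\Lambda^k\tau^{j\gamma}\bar p_\tau,\qquad|\nabla m^{(j)}_\tau|\lesssim\Lambda^k\tau^{j\gamma}.$$
Applied in $\mathcal A_\delta$, it shows that in these weighted norms both objects are locally Lipschitz functions of $(m^{(1)},\dots,m^{(k)})$, with constants of polynomial growth. With the convention $\nabla m^{(0)}=\mathrm{Id}$, define for the drift $b^n$
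$$R^n_{\tau,\tau'}=\sum_{i=1}^k\Gamma^{(i)}_\tau m^{(k+1-i)}_{\tau'},\qquad G^n_\tau(x,z)=\sum_{i+j=k}\int_0^\tau\Gamma^{(i)}_r(x,z)\,\nabla m^{(j)}_{\tau-r}(z)\,\mathrm dr .$$
By the induction hypothesis, both converge in every $L^a(\Omega)$, for the respective norms
$$\|R\|=\sup_{\tau,\tau'\le1}\frac{\|R_{\tau,\tau'}\|_\infty}{\max(\tau,\tau')^\beta},\qquad\|G\|=\sup_{\tau\le1,\,x,z}\frac{|G_\tau(x,z)|}{\tau^{k\gamma}\int_0^\tau p(2r,x-z)\,\mathrm dr}.$$

*Step 2: pointwise moments.* Let $M^n_\tau=m^{(k+1)}_\tau[b^n]$. The law of $b^n$ is invariant under translations and under $b\mapsto-b(-\,\cdot)$. The latter map sends $M^n_\tau(x)$ to $-M^n_\tau(-x)$, so $\mathbb EM^n_\tau(x)=0$.

By (2.2), the derivative of $m$ in the direction $h$ of the drift is $\int_0^\tau\Gamma_r\big(h+h\cdot\nabla m_{\tau-r}\big)\,\mathrm dr$. Taking the part of degree $k$, we see that the Malliavin derivative of $M^n_\tau(x)$ is $P_{1/n}G^n_\tau(x,\cdot)$. It is measured in the seminorm
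$$|g|_\Sigma^2=\iint g(z)\cdot\Sigma(z-z')g(z')\,\mathrm dz\,\mathrm dz'.$$
The Fourier multipliers $P_{1/n}$ are contractions for this seminorm and converge strongly to the identity. Since $2\alpha_0<d$, we have $\int p(r,z)|\Sigma(z)|\,\mathrm dz\lesssim r^{-\alpha_0}$ for $r\le4$. Therefore
$$|G_\tau(x,\cdot)|_\Sigma\lesssim\|G\|\,\tau^{k\gamma+1-\alpha_0/2}=\|G\|\,\tau^{\beta+\kappa},\qquad\kappa=\tfrac{\alpha-\alpha_0}2 .$$
We apply the Gaussian Poincaré inequality $\|F-\mathbb EF\|_{L^a}\le C_a\big\||DF|_\Sigma\big\|_{L^a}$ (see [Pi]) to $M^n_\tau(x)$ and to $M^n_\tau(x)-M^{n'}_\tau(x)$. It shows that $M^n_\tau(x)$ is Cauchy in $L^a(\Omega)$, and that
$$\|M^n_\tau(x)\|_{L^a(\Omega)}\lesssim\tau^{\beta+\kappa}.$$
By stationarity, both statements are uniform in $x$.

*Step 3: uniform bounds.* Identity (3.1) reads $M_{\tau+\tau'}=M_\tau+P_\tau M_{\tau'}+R_{\tau,\tau'}$. With $h_l=2^{-l}$, it gives
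$$M_{h_j}=\sum_{l>j}\big(P_{h_l}M_{h_l}+R_{h_l,h_l}\big).$$
For periodic $f$ we have $\|P_hf\|_\infty\lesssim h^{-d/2a}\|f\|_{L^a([0,1]^d)}$. We use this for dyadic times, and then apply the identity along the binary expansion of a general $\tau\le1$. This yields
$$\|M\|_{k+1}\lesssim\|R\|+\sum_{l\ge1}h_l^{-\beta-d/2a}\|M_{h_l}\|_{L^a([0,1]^d)}.$$
The identity is linear in $(M,R)$, so the same estimate holds for $(M^n-M^{n'},R^n-R^{n'})$. Take $a>d/2\kappa$. By Steps 1 and 2 and dominated convergence in the sum, $M^n$ is bounded and Cauchy for $\|\cdot\|_{k+1}$ in $L^a(\Omega)$. This completes the induction. ∎
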